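# Uniqueness and non-uniqueness of fixed points of the smoothing transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under moment conditions, the nonnegative fixed points of the smoothing transform are known to be essentially unique and regularly varying. We show that both conclusions are false in general. There can be a continuum of linearly independent fixed points, even when the associated random walk has any prescribed subexponential moment. The equation $X\overset d=N^{-1/\alpha}(X_1+\dots+X_N)$ can have non-stable solutions. In the positive direction, we adapt a method of X. Chen to prove an exact Kesten–Stigum criterion without finite variance, and we prove uniqueness under this criterion. This also decides a conjecture of Boutaud and Maillard.

## 1. Introduction

### 1.1 Setting

Let $T=(T_i)_{i\ge1}$ be a sequence of nonnegative random variables with $N\le\infty$ positive terms. Sums and products run over the positive terms. A *fixed point* is a finite random variable $X\ge0$ such that
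$$X\overset d=\sum_iT_iX_i, \tag{1}$$
where the $X_i$ are independent copies of $X$, independent of $T$. Its Laplace transform solves
$$f(t)=\mathbb E\prod_if(tT_i). \tag{2}$$
We also study (2) in the class $\mathcal M$ of nonincreasing $f:[0,\infty)\to[0,1]$ with $f(0)=f(0+)=1$. Put $m(\theta)=\mathbb E\sum_iT_i^\theta$. A number $\alpha>0$ is the *characteristic exponent* if $m(\alpha)=1<m(\theta)$ for all $\theta\in[0,\alpha)$.

Build a tree in which each vertex receives an independent copy of $T$ as the weights of the edges to its children. Let $L(u)$ be the product of the weights from the root to $u$. Write $V(u)=-\log L(u)$ and $V_i=-\log T_i$. If $W$ is a function of the weighted tree, $W^{(u)}$ denotes the same function of the subtree rooted at $u$.

A finite $W\ge0$ is an *endogenous* fixed point if $W=\sum_iT_iW^{(i)}$ a.s. If $\varphi$ is its Laplace transform, conditioning on the first $n$ generations gives, as in [3],
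$$e^{-tW}=\lim_n\prod_{|u|=n}\varphi(tL(u))\quad\text{a.s.} \tag{3}$$
So an endogenous fixed point is determined a.s. by its law.

When $m(1)=1$, the *associated random walk* $S$, with $S_0=0$, is defined by the many-to-one formula
$$\mathbb E\sum_{|u|=n}L(u)F(V(u_1),\dots,V(u_n))=\mathbb EF(S_1,\dots,S_n),$$
where $u_j$ is the ancestor of $u$ in generation $j$. The *boundary case* is $\mathbb ES_1=0$.

### 1.2 Previous results

Fixed points were classified under successively weaker assumptions by Durrett and Liggett [9], Liu [13], Biggins and Kyprianou [6], and Alsmeyer, Biggins and Meiners [3]. The last paper assumes a characteristic exponent $\alpha$ and the following condition.

> **(A4)** Either $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$, or both $\mathbb E\sum T_i^\alpha\log T_i\in(-\infty,0)$ and $\mathbb E[(\sum T_i^\alpha)\log_+\sum T_i^\alpha]<\infty$.

For $\alpha=1$, the first alternative says that $S_1^+$ has an exponential moment.

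Suppose also that the weights $(T_i^\alpha)$ have a nonzero fixed point $W$, which is automatic if $N<\infty$ a.s. It is proved in [3] that:

- the law of $W$ is unique up to scale, and $1-\mathbb Ee^{-tW}$ is regularly varying at $0$;
- the solutions of (2) in $\mathcal M$ have the form $\mathbb E\exp(-c(t)t^\alpha W)$, with $c$ constant, or multiplicatively periodic in the lattice case;
- (1) has a nonzero endogenous solution only if $\alpha=1$.

Two results go beyond (A4). Iksanov [12] proved uniqueness for $\alpha=1$ when there is a nonzero fixed point with finite mean. He also stated an analogue for $\alpha<1$, but its proof contained an error and the claim was restricted to regularly varying solutions; see [3, Section 3]. Alsmeyer and Mallein [4] proved the classification in the boundary case, assuming finite variance and a nondegenerate derivative martingale. They also suggested that the finite-mean assumption in (A4) could be weakened.

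Exact nondegeneracy criteria are known for the additive martingale (Alsmeyer and Iksanov [2]) and for the derivative martingale with finite variance (Aïdékon [1], Chen [8]). For walks attracted to a stable law, He, Liu and Zhang [11] and Boutaud and Maillard [7] gave sufficient conditions. Boutaud and Maillard conjectured that their condition is necessary.

### 1.3 New results

Does the classification hold whenever there is a characteristic exponent? We show that it does not. To my knowledge these are the first counterexamples.

**Theorem 1.** Let $\omega:[0,\infty)\to[0,\infty)$ satisfy $\omega(x)=o(x)$. There are weights with $N<\infty$ a.s., $T_i\le2$, characteristic exponent $1$ and $\mathbb Ee^{\omega(|S_1|)}<\infty$ for which (1) has a continuum of linearly independent endogenous solutions. No two of them have the same law up to scale. One can arrange either $\mathbb ES_1>0$ or $\mathbb ES_1=0$.

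Thus the exponential moment in (A4) cannot be replaced by any subexponential moment. Nor can nondegeneracy of the derivative martingale be dropped from the uniqueness theorem of [4].

**Theorem 2.** There is an integer-valued $N\ge2$, with $\log N$ non-lattice and $\mathbb E(\log N)^\gamma<\infty$ for all $\gamma\in(0,1)$, with the following property. For every $\alpha\in(0,1)$, the equation
$$X\overset d=N^{-1/\alpha}(X_1+\dots+X_N)$$
has an endogenous solution $W>0$ such that $1-\mathbb Ee^{-tW}$ is not regularly varying at $0$.

Here $\sum T_i^\alpha=1$, and the positive $\alpha$-stable laws are solutions. So the unrestricted statement in [12] is false, and the finite mean in (A4) cannot be replaced by all moments of order less than one. Moreover, $t\mapsto\mathbb E\exp(-t^{1/\alpha}W)$ is the survival function of a non-exponential solution of $X\overset d=N\min(X_1,\dots,X_N)$.

For the positive results, assume
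$$m(1)=1,\qquad\limsup_nS_n=+\infty\ \text{ a.s.} \tag{4}$$
For $x\ge0$, let $R(x)$ be the expected number of strict descending ladder points of $S$ in $[-x,0]$, including time $0$. Thus $R(0)=1$. Put $R(x)=0$ for $x<0$. Let $H$ be the first weak ascending ladder height, $U$ its renewal measure, and $U(x)=U([0,x])$. Define
$$Z_n=\sum_{|u|=n}R(V(u))L(u),\qquad\Lambda(x)=\sum_iR(x+V_i)T_i,$$
$$\mathcal I=\int_{[0,\infty)}\mathbb E\big[\Lambda(x)\,(1\wedge e^{-x}\Lambda(x))\big]\,U(dx).$$
In place of a moment assumption we use the condition
$$\int_{[0,x]}R\,dU\ge2\kappa R(x)U(x)\quad\text{for some }\kappa>0\text{ and all }x\ge0. \tag{Reg}$$

This holds if $S_n\to+\infty$, since $R$ is then bounded. It holds for every symmetric walk, since then $R\asymp U$. By subadditivity of $R$, it also holds if $U(Kx)\ge2U(x)$ for some $K$ and all large $x$. The last case covers $\mathbb EH<\infty$. It also covers walks for which $S_n/b_n$ converges to a two-sided stable law, as $U$ is then regularly varying with positive index [14].

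**Theorem 3.** Under (4), $Z_n$ converges a.s. to an endogenous fixed point $Z$. If $\mathcal I<\infty$, then $\mathbb P(Z>0)>0$. Under (Reg) the converse holds. If $N$ is bounded, then $\mathcal I<\infty$.

**Corollary 4.** Assume (4) and (Reg). Put $Y=\sum_iT_i$ and $G(x)=R(x)U(x)$. Then
$$\mathbb E\big[Y\,G(\log_+Y)+Z_1U(\log_+Z_1)\big]<\infty \tag{M}$$
holds if and only if both $\mathbb P(Z>0)>0$ and $\mathbb EG(S_1^-)<\infty$.

For centred walks with finite variance, this is the Aïdékon–Chen theorem. In the stable setting of [7], with index $s$ and with $R,U$ asymptotic to powers, (M) is equivalent to the condition of [7]. Their conjecture is therefore true whenever $\mathbb E(S_1^-)^s<\infty$.

It is false in general. Let $S_1$ be centred and bounded above, with $\mathbb P(S_1<-x)\sim x^{-s}$ and $1<s<2$. Realise it by $n\ge\mathbb Ee^{S_1}$ independent potential children, each with sub-probability displacement law $n^{-1}e^x\mathbb P(S_1\in dx)$. Then $U(x)\sim c_1x$ and $R(x)\sim c_2x^{s-1}$, so (M) fails. But $N$ is bounded, so $Z$ is nonzero.

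**Theorem 5.** Assume (4) and $\mathcal I<\infty$.

1. Under (Reg), every fixed point has the law of $cZ$ for some $c\ge0$.
2. If $\mathbb EH<\infty$, every solution of (2) in $\mathcal M$ has the form $f(t)=\mathbb E\exp(-c(-\log t)\,tZ)$. Here $c\ge0$ is constant if $S_1$ is non-lattice, and $d$-periodic if the support of $S_1$ generates $d\mathbb Z$.

The new cases are oscillating walks with infinite variance and no exponential moment. For a general $\alpha$, apply part 2 to $(T_i^\alpha)$. We do not claim a necessary and sufficient condition for uniqueness, and we leave open whether (Reg) can be removed.

### 1.4 Method

The key idea of Chen [8] turns an almost sure statement about the walk conditioned to stay positive into a deterministic one. Tanaka's decomposition [15] gives a zero–one law. An event of probability close to one is then intersected with events, one for each level, whose probabilities are bounded below uniformly.

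Chen applies this to sums of a monotone function along the walk. We apply it to solutions of the nonlinear equation (2), which removes the need for a variance. The barrier martingales and the integrand of $\mathcal I$ come from Biggins and Kyprianou [5]. The plan of first bounding a solution and then identifying it comes from [4].

Theorem 1 exploits the divergent side of Chen's dichotomy. There, rare large families remove mass along the spine. This can make long jumps more efficient than ordinary steps, and different sequences of long jumps then carry different fixed points.

Throughout, $C$ denotes a finite constant that may change from line to line.

## 2. The conditioned walk

Assume (4) in Sections 2–4. We use the following standard facts [10, Chapters XI–XII], [15]:

- $R$ and $U$ are nondecreasing and subadditive on $[0,\infty)$, and $U([x,x+y])\le U(y)$.
- $R(x+y)/R(y)\to1$ as $y\to\infty$.
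- $\mathbb ER(x+S_1)=R(x)$ for $x\ge0$.
- By duality, $U(A)=\sum_{n\ge0}\mathbb P(S_n\in A,\ \min_{j\le n}S_j\ge0)$.

Also,
$$\sum_n\mathbb P\big(S_n\le K,\ \min_{j\le n}S_j\ge-b\big)<\infty\qquad(b,K\ge0). \tag{5}$$
If $S_1\ge0$, this is finiteness of the renewal function. Otherwise, from $[-b,K]$ the walk falls below $-b$ within a bounded number of steps with probability bounded below.

For $x\ge0$, let $Q_x$ be the law, and the expectation, of the Markov chain $\zeta$ started at $x$ with kernel $R(y)^{-1}R(z)\mathbb P(y+S_1\in dz)$. By (5), $\zeta_n\to\infty$ a.s. By duality,
$$Q_0\Big[\sum_{n\ge0}F(\zeta_n)\Big]=\int FR\,dU\qquad(F\ge0). \tag{6}$$

**Lemma 6.**

(a) Under $Q_x$, given $\zeta_0,\dots,\zeta_n$ and the event $\{\zeta_j\ge\zeta_n\text{ for all }j\ge n\}$, the path $(\zeta_{n+j}-\zeta_n)_{j\ge0}$ has law $Q_0$.

(b) Under $Q_0$, $\zeta$ is a concatenation of i.i.d. finite paths whose total increments have the law of $H$.

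(c) If $F(\zeta_n)$ converges $Q_0$-a.s., its limit is a.s. constant.

(d) Under (Reg), for every $y\ge0$, the interval $I_y=\{z\in[0,y]:R(z)\ge\kappa R(y)\}$ is visited with $Q_0$-probability at least $\kappa$.

(e) If $\mathbb EH<\infty$, there is $K$ such that every interval $[(y-K)^+,y]$, $y\ge0$, is visited with $Q_0$-probability at least $1/2$.

*Proof.* Let $F$ be bounded and depend on finitely many steps. For large $n$,
$$Q_x\big[F(\zeta-x);\ \min_{j\le n}\zeta_j\ge x\big]=\frac1{R(x)}Q_0\Big[F(\zeta)\frac{R(x+\zeta_n)}{R(\zeta_n)}\Big].$$
By dominated convergence this tends to $Q_0[F]/R(x)$. The Markov property gives (a).

Let $\sigma$ be the first $n\ge1$ with $\zeta_n=\min_{j\ge1}\zeta_j$. By (a), the shifted path after $\sigma$ has law $Q_0$ and is independent of the past. The same computation gives
$$Q_0(\sigma=n,\ \zeta_n\in A)=\mathbb P(S_n\in A,\ S_n\ge0,\ S_j>S_n\text{ for }1\le j<n).$$
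Reversing the increments shows that $\zeta_\sigma\overset d=H$. Iteration gives (b), which is Tanaka's decomposition. A finite permutation of the pieces changes only finitely many values of $\zeta$, so the Hewitt–Savage law gives (c).

By (b), $\zeta$ visits every point of a renewal process with renewal measure $U$. Hence $U(I_y)\le Q_0(\zeta\text{ visits }I_y)\,U(y)$. On the other hand, (Reg) gives
$$2\kappa R(y)U(y)\le\kappa R(y)U(y)+R(y)U(I_y).$$
This proves (d). Part (e) follows from tightness of the overshoots of a renewal process with finite mean. ∎

## 3. The Kesten–Stigum criterion

### 3.1 The limit $Z$

Since $\sum_{|u|=n}L(u)$ is a nonnegative martingale, $\inf_uV(u)>-\infty$ a.s. By (5) and the many-to-one formula, only finitely many vertices lie below any given level. Hence $\inf_{|u|=n}V(u)\to\infty$ a.s.

For $b\in\mathbb R$, the process
$$D_n^b=\sum_{|u|=n}R(b+V(u))L(u)\mathbf 1\{\min_{0\le j\le n}V(u_j)\ge-b\}$$
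is a nonnegative martingale with mean $R(b)$. Call its limit $D^b$. On $\{\inf V\ge-b\}$ we have $Z_n\to D^b$, because $R(b+y)/R(y)\to1$. So $Z$ exists and is finite.

Passing to the limit in the first-generation decomposition gives
$$D^b=\sum_iT_i\,(D^{b+V_i})^{(i)}. \tag{7}$$
This is valid also when $N=\infty$. Indeed, given $T$, the terms with $i>k$ form a nonnegative martingale whose mean tends to $0$ as $k\to\infty$. On $\{\inf V\ge-b\}$, (7) reads $Z=\sum_iT_iZ^{(i)}$. Letting $b\to\infty$ shows that $Z$ is an endogenous fixed point.

### 3.2 The nonlinear loss

Put $r(x)=R(x)e^{-x}$, which is bounded. For summable $(b_i)$ in $[0,1]$, let
$$\Phi((b_i))=\sum_ib_i-1+\prod_i(1-b_i).$$
This is nonnegative and nondecreasing in each coordinate. For $g:\mathbb R\to[0,1]$ put
$$\mathcal Sg(x)=\mathbb E\Big[1-\prod_i(1-g(x+V_i))\Big].$$
If also $g\le r$, put $\Psi_g(x)=e^x\,\mathbb E\,\Phi\big((g(x+V_i))_i\big)$. Then $\Psi_g$ increases with $g$, and the many-to-one formula gives
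$$\frac{\mathcal Sg(x)}{r(x)}=Q_x\Big[\frac gr(\zeta_1)\Big]-\frac{\Psi_g(x)}{R(x)}\qquad(x\ge0). \tag{8}$$

**Lemma 7.** Let $0<\lambda\le1/\sup r$. Then $\int\Psi_{\lambda r}\,dU<\infty$ if and only if $\mathcal I<\infty$. In that case $\int\Psi_{\lambda r}\,dU=o(\lambda)$ as $\lambda\to0$. If $N$ is bounded, then $\mathcal I<\infty$.

*Proof.* Let $s=\sum b_i$. We have $0\le e^{-s}-\prod(1-b_i)\le\sum b_i^2$ and $\frac13(s\wedge s^2)\le s-1+e^{-s}\le s\wedge s^2$. Therefore
$$\tfrac13(s\wedge s^2)-\sum b_i^2\le\Phi((b_i))\le s\wedge s^2.$$
For $b_i=\lambda r(x+V_i)$ we have $e^x(s\wedge s^2)=\lambda\Lambda(x)(1\wedge\lambda e^{-x}\Lambda(x))$. By duality,
$$\int e^x\,\mathbb E\sum_ir(x+V_i)^2\,U(dx)=\int\mathbb E[(Rr)(x+S_1)]\,U(dx)\le\int Rr\,dU<\infty.$$
This proves the equivalence, and dominated convergence gives the $o(\lambda)$ bound. For the last claim, use $e^{-x}\Lambda(x)^2\le Ne^x\sum_ir(x+V_i)^2$. ∎

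### 3.3 Proof of Theorem 3

*Sufficiency.* Suppose $\mathcal I<\infty$, and choose $\lambda$ with $\int\Psi_{\lambda r}\,dU\le\lambda/2$. Put $g_0=\lambda r$ and $g_{n+1}=\mathbf 1_{[0,\infty)}\mathcal Sg_n$. By (8), $g_n\le\lambda r$ for all $n$. Iterating (8) and using (6),
$$g_n(0)\ge\lambda-\int\Psi_{\lambda r}\,dU\ge\lambda/2.$$
Also $g_n(0)=\mathbb E[1-\prod(1-\lambda r(V(u)))]$, where the product is over the vertices counted in $D_n^0$. Thus $g_n(0)\le\mathbb E[1\wedge\lambda D_n^0]$. Since $D_n^0\le Z_n$, we get $\mathbb E[1\wedge\lambda Z]\ge\lambda/2$.

*Necessity.* Assume (Reg) and $\mathbb P(Z>0)>0$. Put
$$g(x)=\mathbb E[1-\exp(-e^{-x}D^x)],\qquad h(x)=e^xg(x).$$
Then $g\le r$, and $g=\mathcal Sg$ on $[0,\infty)$ by (7). The function $h$ is nondecreasing, because $D^x$ is nondecreasing in $x$ and $y(1-e^{-d/y})$ is nondecreasing in $y$ for $d\ge0$.

We have $g>0$ on $[b,\infty)$ for some $b$. Choose $\delta>0$ with $\mathbb P(S_1>\delta)>0$. The equation $g=\mathcal Sg$ extends positivity to $[(b-\delta)^+,\infty)$, and by iteration to $[0,\infty)$.

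By (8), $(g/r)(\zeta_n)$ is a bounded positive submartingale under $Q_0$. By Lemma 6(c), its limit is a constant, which is at least $g(0)>0$. So for some $\varepsilon>0$,
$$Q_0\big(h(\zeta_n)\ge\varepsilon R(\zeta_n)\text{ for all }n\big)>1-\kappa.$$
By Lemma 6(d), this event meets $\{\zeta\text{ visits }I_y\}$ for every $y\ge0$. Hence there is $z\in I_y$ with
$$h(y)\ge h(z)\ge\varepsilon R(z)\ge\varepsilon\kappa R(y).$$
That is, $g\ge\varepsilon\kappa r$. By (6) and (8),
$$\int\Psi_{\varepsilon\kappa r}\,dU\le\int\Psi_g\,dU=\lim_nQ_0[(g/r)(\zeta_n)]-g(0)\le1.$$
Lemma 7 gives $\mathcal I<\infty$. ∎

### 3.4 Proof of Corollary 4

Assume (M). Subadditivity gives $\Lambda(x)\le R(x)Y+Z_1$ and $R(x)\le Ce^{x/2}$. Splitting the integrals at $x=2\log_+y$ and using subadditivity again, we obtain
$$\int R(x)\big(1\wedge e^{-x}R(x)y\big)U(dx)\le CG(\log_+y),\qquad\int(1\wedge e^{-x}y)\,U(dx)\le CU(\log_+y).$$
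The function $\chi(s)=s(1\wedge e^{-x}s)$ is increasing and satisfies $\chi(s+t)\le4\chi(s)+4\chi(t)$. Hence $\mathcal I<\infty$. Moreover,
$$\mathbb EG(S_1^-)=\mathbb E\sum_iT_iG(\log_+T_i)\le\mathbb E[YG(\log_+Y)]<\infty.$$

Conversely, assume $\mathbb P(Z>0)>0$ and $\mathbb EG(S_1^-)<\infty$. Then $\mathcal I<\infty$ by Theorem 3. Since $\Lambda(x)\ge Z_1$, we have $\mathbb E[Z_1U(\log Z_1);Z_1\ge1]\le\mathcal I$.

Let $Y_x=\sum_iT_i\mathbf 1\{V_i\ge-x/2\}$. Then $\Lambda(x)\ge R(x)Y_x/2$, $\mathbb E(Y-Y_x)=\mathbb P(2S_1^->x)$, and
$$Y\mathbf 1\{Y\ge e^x\}\le2Y_x\mathbf 1\{2Y_x\ge e^x\}+2(Y-Y_x).$$
Take expectations, integrate against $R(x)U(dx)$, and use (Reg). This gives
$$2\kappa\,\mathbb E[YG(\log Y);Y\ge1]\le16\,\mathcal I+2\,\mathbb EG(2S_1^-)<\infty.\qquad∎$$

## 4. Proof of Theorem 5

Let $f\in\mathcal M$ solve (2). Put $g(x)=1-f(e^{-x})$ and $h(x)=e^xg(x)$. Then $g=\mathcal Sg$, and $g$ decreases to $0$. In part 1, $f$ is a Laplace transform, so convexity makes $h$ nondecreasing. In part 2, set $\kappa=1/2$.

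**Step 1: $h\le CR$ on $[0,\infty)$.** Choose $\lambda$ with $\int\Psi_{\lambda r}\,dU\le\kappa\lambda/3$. After rescaling the argument of $f$, we may assume $g(0)\le\kappa\lambda/3$. Let $B=\{x\ge0:h(x)\ge\lambda R(x)\}$ and $\tilde g=g\wedge\lambda r$.

For $x\in[0,\infty)\setminus B$ we have $\tilde g(x)=\mathcal Sg(x)\ge\mathcal S\tilde g(x)$. Apply (8) to $\tilde g$ until $\zeta$ first visits $B$. With (6), this yields
$$g(0)\ge\lambda\,Q_0(\zeta\text{ visits }B)-\int\Psi_{\lambda r}\,dU.$$
So $Q_0(\zeta\text{ visits }B)<\kappa$.

In part 2, Lemma 6(e) gives a point $z\in[(y-K)^+,y]\setminus B$ for every $y\ge0$. Then $h(y)\le e^Kh(z)\le e^K\lambda R(y)$.

In part 1, suppose first that $R$ is bounded. The set $[0,\infty)\setminus B$ is unbounded because $\zeta_n\to\infty$. Hence $h\le\lambda\sup R$.

If $R$ is unbounded, let $y'$ be the least integer with $\kappa R(y')>R(y)$. Then $R(y')\le R(y)/\kappa+R(1)$. By Lemma 6(d) there is $z\in I_{y'}\setminus B$, and necessarily $z>y$. Thus $h(y)\le h(z)\le\lambda R(y')\le CR(y)$.

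**Step 2: the limit along the walk.** We have $h(x)\le\mathbb Eh(x+S_1)$ for all $x$, and $h(y+z)\le e^y$ for $z<0$. Therefore, for $x\ge0$,
$$h(y+x)-e^y\le\mathbb E\big[h(y+x+S_1)-e^y;\ x+S_1\ge0\big].$$
So $(h(y+\zeta_n)-e^y)/R(\zeta_n)$ is a submartingale, and it is bounded by Step 1. Since $1/R(\zeta_n)$ converges, Lemma 6(c) gives a constant $c(y)$ such that
$$h(y+\zeta_n)/R(\zeta_n)\to c(y)\quad Q_0\text{-a.s.}$$
The function $e^{-y}c(y)$ is nonincreasing. By Lemma 6(b), $c(y)=c(y+H)$ a.s. for each $y$.

In part 1, $c$ is also nondecreasing, so it is constant.

In part 2, recall that the supports of $H$ and $S_1$ generate the same closed group. In the lattice case, $c$ is therefore $d$-periodic. In the non-lattice case, Fubini's theorem shows that almost every value of $H$ is a period of the right-continuous version of $c$. The periods are thus dense, and that version is constant. Monotonicity of $e^{-y}c(y)$ then makes $c$ constant.

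Under $Q_b$, the path attains its minimum at some finite time. Applying Lemma 6(a) at that time and using the invariance of $c$, we get
$$h(x-b+\zeta_n)/R(\zeta_n)\to c(x)\quad Q_b\text{-a.s.}$$

**Step 3: identification.** By the many-to-one formula and bounded convergence,
$$\begin{aligned}&\mathbb E\sum_{|u|=n}\big|g(x+V(u))-c(x)e^{-x}R(b+V(u))L(u)\big|\,\mathbf 1\{\min_jV(u_j)\ge-b\}\\&\qquad=e^{-x}R(b)\,Q_b\Big|\frac{h(x-b+\zeta_n)}{R(\zeta_n)}-c(x)\Big|\longrightarrow0.\end{aligned}$$
Since $b\ge0$ is arbitrary, $\sum_{|u|=n}g(x+V(u))\to c(x)e^{-x}Z$ in probability. The supremum of the terms tends to $0$. Iterating (2) now gives
$$f(e^{-x})=\lim_n\mathbb E\prod_{|u|=n}\big(1-g(x+V(u))\big)=\mathbb E\exp(-c(x)e^{-x}Z).\qquad∎$$

## 5. Proof of Theorem 2

Let $n_1=128$, and let $n_{k+1}$ be the least odd integer exceeding $\exp(n_k\log^3n_k)$. Put $p_{k+1}=16^k/n_k$ for $k\ge1$, and $p_1=1-\sum_{k\ge2}p_k>1/2$. Let $\mathbb P(N=n_k)=p_k$.

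Then $\log N$ is non-lattice, since $\log n_2/\log n_1$ is irrational. For $\gamma\in(0,1)$,
$$\sum_kp_{k+1}(\log n_{k+1})^\gamma\le2\sum_k16^kn_k^{\gamma-1}\log^3n_k<\infty.$$

Put $\theta=1/\alpha$. Give a vertex the *label* $k$ if it has $n_k$ children, each then having edge weight $n_k^{-\theta}$. Let $\mathcal L_k$ be the set of vertices with label $k$ whose strict ancestors all have labels less than $k$. Put $A_k=\sum_{u\in\mathcal L_k}L(u)$ and $\mu_k=\mathbb EA_k\ge p_k$. Since $\sum_iT_i\le1$, we have $A_k\le1$. Hence $\operatorname{Var}(A_k/\mu_k)\le1/p_k$.

Define $c_1=1$, $c_{k+1}=c_kn_k^{\theta-1}/\mu_{k+1}$ and $W_k=c_kA_k$. Note that $c_{k+1}\le(n_1\cdots n_k)^\theta$.

Let $B_k$ be the sum of $L(u)$ over the vertices with label $k+1$ whose strict ancestors all have labels less than $k$. Every other vertex of $\mathcal L_{k+1}$ descends from $\mathcal L_k$. Therefore
$$W_{k+1}=c_k\sum_{u\in\mathcal L_k}L(u)\,\frac1{n_k}\sum_{i\le n_k}\frac{A_{k+1}^{(ui)}}{\mu_{k+1}}+c_{k+1}B_k=:(1+\varepsilon_k)W_k+c_{k+1}B_k, \tag{9}$$
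with $\varepsilon_k=0$ if $W_k=0$. Given $\mathcal L_k$ and its weights, the inner averages are independent, with mean $1$ and variance at most $1/(n_kp_{k+1})=16^{-k}$. By Chebyshev's inequality,
$$\mathbb P(|\varepsilon_k|>2^{-k})\le4^{-k}. \tag{10}$$

For $k\ge2$, put $\delta=p_k/(2\log n_{k-1})$ and $\beta=\alpha(1-\delta)$. Then
$$\sum_{i<k}p_in_i^{1-\theta\beta}=\sum_{i<k}p_in_i^\delta\le(1-p_k)e^{p_k/2}\le1-p_k/4.$$
Using subadditivity of $x^\beta$ and summing over generations, we get $\mathbb EB_k^\beta\le4p_{k+1}/p_k$. Since $n_1\cdots n_{k-1}\le n_{k-1}^2$ and $p_k\ge1/n_{k-1}$,
$$\mathbb E(c_{k+1}B_k)^\beta\le4\cdot16^kn_{k-1}^3n_k^{-\delta}\le4\cdot16^kn_{k-1}^3\exp\big(-\tfrac12\log^2n_{k-1}\big).$$
By Markov's inequality and Borel–Cantelli, $c_{k+1}B_k\le2^{-k}$ for all large $k$, a.s.

With (9) and (10), this shows that $W_k$ converges a.s. to a finite limit $W$. With probability at least $p_1-1/3>0$, we have $W_1=1$ and $|\varepsilon_k|\le2^{-k}$ for all $k$. On this event $W>0$.

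As soon as $k$ exceeds the label of the root, $W_k=N^{-\theta}\sum_{i\le N}W_k^{(i)}$. So $W$ is an endogenous fixed point. The number $\mathbb P(W=0)<1$ solves $s=\mathbb Es^N$, and $N\ge2$, so it equals $0$.

Finally, let $\varphi$ be the Laplace transform of $W$, and suppose $1-\varphi$ is regularly varying at $0$ with index $\rho$. Take logarithms in (3). Since $\max_{|u|=n}L(u)\to0$, we obtain $tW=t^\rho W$, so $\rho=1$. Then for $b\in(\alpha,1)$,
$$\mathbb EW^b=C\int_0^\infty(1-\varphi(t))\,t^{-1-b}\,dt<\infty.$$
But subadditivity gives $\mathbb EW^b\le\mathbb E[N^{1-b/\alpha}]\,\mathbb EW^b<\mathbb EW^b$, a contradiction. ∎

## 6. Proof of Theorem 1

### 6.1 The weights

We choose numbers $a_1,a_2,\dots$, each a negative integer power of $2$, and put
$$q_k=a_k^{100^k},\qquad t_k=q_k^2,\qquad\ell_k=\log(1/t_k).$$
For fixed $k$, $\ell_k$ is a constant multiple of $\log(1/a_k)$. So we can take the $a_k$ successively so small that
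$$a_k\le100^{-k}(a_1\cdots a_{k-1})^2,\qquad a_k^{1/2}\ell_k\le100^{-k},\qquad a_ke^{\omega(\ell_k)}\le2^{-k}. \tag{11}$$

Each vertex independently has a *class* $J$. It equals $s\ge1$ with probability $q_s$, and $0$ otherwise. Each edge has a *rank* and is either *ordinary* or a *jump*.

- A vertex of class $s\ge1$ has $2\cdot4^{-s}/q_s$ ordinary edges of weight $1/2$ and rank $s$. For each $j\in\{2s,2s+1\}$, it also has $a_j/(q_st_j)$ jumps of weight $t_j$ and rank $j$.
- A vertex of class $0$ has a bounded random number of ordinary edges of rank $0$, with weights $1/2$ or $2$. We choose their law so that these two weights contribute $w_+\ge0$ and $w_-\ge0$ respectively to $m(1)$, where $w_++w_-=\frac23-\sum_{j\ge2}a_j$.

All the counts are finite integers. Ordinary edges of rank $s\ge1$ contribute $4^{-s}$ to $m(1)$, and jumps of rank $j$ contribute $a_j$. So $m(1)=1$.

For $\theta<1$ we have $m(\theta)\ge\sum_{j\ge2}a_jt_j^{\theta-1}=\infty$, so the characteristic exponent is $1$. By (11), $\mathbb Ee^{\omega(|S_1|)}<\infty$. Finally,
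$$\mathbb ES_1=(\tfrac13+w_+-w_-)\log2+\sum_{j\ge2}a_j\ell_j.$$
This is positive if $w_-=0$ and negative if $w_+=0$, so it can also be made zero. The proof below works for every choice of $w_\pm$.

For $k\ge1$, let $m_k(\theta)$ be the contribution to $m(\theta)$ of the edges of rank at most $k$. Let $\mathcal T_k$ be the set of vertices reached from the root by such edges, including the root. Then
$$\mathbb E\sum_{u\in\mathcal T_k}L(u)^\theta=\frac1{1-m_k(\theta)}\quad\text{whenever }m_k(\theta)<1.$$
We have $1-m_k(1)=4^{-k}/3+\sum_{j>k}a_j$. So $\Gamma_k:=1/(1-m_k(1))$ is increasing and lies in $[4^k,3\cdot4^k]$.

For $k\ge2$, let $E_k$ be the set of vertices reached from $\mathcal T_{k-1}$ by one jump of rank $k$. Define $F_k$ in the same way with an ordinary edge of rank $k$. Write $\|\mathcal L\|=\sum_{u\in\mathcal L}L(u)$. Then $\mathbb E\|E_k\|=a_k\Gamma_{k-1}$.

Set $\pi_1=1$ and, for $j\ge2$,
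$$\pi_j=a_j\Gamma_{\lfloor j/2\rfloor}\pi_{\lfloor j/2\rfloor},\qquad W_j=\|E_j\|/\pi_j.$$
By (11) and induction,
$$a_j^2\le a_1\cdots a_j\le\pi_j\le a_j\Gamma_{j-1}\le1. \tag{12}$$
In particular $1\le\mathbb EW_j<\infty$.

### 6.2 Two estimates

The first estimate says that very little mass reaches a new rank through an ordinary edge.

**Lemma 8.** Almost surely, $\|F_k\|\le a_k^3$ for all large $k$.

*Proof.* Let $k\ge2$ and $\eta=100^{1-k}/4$. For $j<k$ we have $t_j^{-\eta}\le a_j^{-1/2}$, so by (11),
$$a_j(t_j^{-\eta}-1)\le a_j\eta\ell_jt_j^{-\eta}\le\eta\,100^{-j}.$$
Ordinary weights satisfy $T_i^{1-\eta}\le(1+\eta)T_i$. Hence
$$m_{k-1}(1-\eta)\le m_{k-1}(1)+2\eta\le1-4^{-k}.$$
Since $\|F_k\|\le q_k^{-1}\sum_{u\in\mathcal T_{k-1}}L(u)\mathbf 1\{J(u)=k\}$, subadditivity gives
$$\mathbb E\|F_k\|^{1-\eta}\le4^kq_k^\eta=4^ka_k^{25}.$$
Thus $\mathbb P(\|F_k\|>a_k^3)\le4^ka_k^{22}$, which is summable. ∎

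The second estimate is a law of large numbers. Call $\mathcal L\subset E_k$ *adapted* if membership of a vertex is determined by the reproduction of its strict ancestors. For $j\in\{2k,2k+1\}$, let $\mathcal L^{\to j}$ be the set of vertices reached from $\mathcal L$ by zero or more edges of rank at most $k$, followed by one jump of rank $j$. It is an adapted subset of $E_j$.

**Lemma 9.** For $k\ge2$, $j\in\{2k,2k+1\}$ and adapted $\mathcal L\subset E_k$,
$$\mathbb E\left|\frac{\|\mathcal L^{\to j}\|}{\pi_j}-\frac{\|\mathcal L\|}{\pi_k}\right|\le Ca_k,$$
where $C$ does not depend on $k$ or $\mathcal L$.

*Proof.* We use the von Bahr–Esseen inequality [16]: for martingale differences $d_i$ and $1\le p\le2$, $\mathbb E|\sum d_i|^p\le2\sum\mathbb E|d_i|^p$.

Put $\gamma=4^{-k}/6$ and $p=1+\gamma$. Since all weights are at most $2$,
$$m_k(p)\le2^\gamma m_k(1)\le(1+\gamma)(1-2\gamma)\le1-\gamma.$$
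Define
$$A=\frac1{q_k\Gamma_k}\sum_{u\in\mathcal T_k}L(u)\mathbf 1\{J(u)=k\},\qquad\Delta=\frac{\mathbf 1\{J=k\}}{q_k\Gamma_k}+\sum_{i:\ \text{rank}\le k}T_i-1.$$
Then $\mathbb E\Delta=0$. Telescoping gives $A-1=\sum_{u\in\mathcal T_k}L(u)\Delta^{(u)}$, and the series converges absolutely a.s.

Edges of rank at most $k$ come only from classes at most $k$, so $0\le\Delta+1\le C/q_k$. As $\mathbb E(\Delta+1)=1$, it follows that $\mathbb E|\Delta|^p\le Cq_k^{-\gamma}$. Enumerate the potential vertices so that ancestors come first. The terms of the series are then martingale differences, and
$$\mathbb E|A-1|^p\le Cq_k^{-\gamma}/\gamma.$$

The difference in the lemma equals $\pi_k^{-1}\Sigma$, where $\Sigma=\sum_{u\in\mathcal L}L(u)(A^{(u)}-1)$. Given the tree outside the subtrees rooted at $E_k$, the $A^{(u)}$ are independent copies of $A$. Moreover,
$$\mathbb E\sum_{u\in E_k}L(u)^p=\frac{a_kt_k^\gamma}{1-m_{k-1}(p)}\le\frac{t_k^\gamma}\gamma.$$
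A second use of the inequality gives
$$\mathbb E|\Sigma|^p\le C\gamma^{-2}(t_k/q_k)^\gamma=C\gamma^{-2}a_k^{25^k/6}\le Ca_k^6.$$
So $\mathbb E|\Sigma|\le Ca_k^3$. Since $\pi_k\ge a_k^2$, the lemma follows. ∎

### 6.3 Convergence

Let $j\ge4$, $k=\lfloor j/2\rfloor$ and $M_j=E_k^{\to j}$. Classify the vertices of $E_j$ by the largest rank $i$ on the path to their parent, taking $i=0$ if the parent is the root.

- If $i<k$, the parent is a vertex of class $k$ in $\mathcal T_{k-1}$. These vertices have total weight exactly $4^ka_j\|F_k\|$.
- If $k\le i<j$, the parent is reached from a unique vertex of $E_i\cup F_i$ by edges of rank at most $i$. This gives two groups for each $i$. Given the tree outside the subtrees rooted at $E_i\cup F_i$, their total weights have means $a_j\Gamma_i\|E_i\|$ and $a_j\Gamma_i\|F_i\|$.

The group coming from $E_k$ is $M_j$.

The probability that one of the groups in the second item exceeds $2^k$ times its conditional mean is at most $(2k+2)2^{-k}$. This is summable over $j$. With Lemma 8 we conclude that a.s., for all large $j$,
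$$0\le W_j-\frac{\|M_j\|}{\pi_j}\le\frac{2^k}{\pi_k}\Big(\sum_{k<i<j}\Gamma_i\pi_iW_i+2\sum_{k\le i<j}\Gamma_ia_i^3\Big).$$
By (11) and (12),
$$\frac{\Gamma_i\pi_i}{\pi_k}\le\frac{9\cdot16^ia_i}{a_k^2}\le9\cdot6^{-i}\quad(i>k),\qquad\frac{\Gamma_ia_i^3}{\pi_k}\le3\cdot25^{-i}\quad(i\ge k).$$
By Lemma 9 and Borel–Cantelli, $\big|\|M_j\|/\pi_j-W_k\big|\le3^{-k}$ for all large $j$, a.s.

Put $W_j^*=1+\max_{2\le i\le j}W_i$. We have shown that a.s., for all large $j$,
$$|W_j-W_k|+\big|W_j-\|M_j\|/\pi_j\big|\le C3^{-k}W_{j-1}^*. \tag{13}$$
In particular $W_j^*\le(1+C3^{-\lfloor j/2\rfloor})W_{j-1}^*$ for large $j$, so $\sup_jW_j^*<\infty$ a.s.

A *branch* is a sequence $\xi=(k_1,k_2,\dots)$ with $k_1=2$ and $k_{n+1}\in\{2k_n,2k_n+1\}$. There is a continuum of branches, and two distinct branches have only finitely many terms in common. By (13),
$$W_\xi=\lim_nW_{k_n}$$
exists and is finite a.s. Once $j$ exceeds the ranks of the finitely many edges at the root, $W_j=\sum_iT_iW_j^{(i)}$. So each $W_\xi$ is an endogenous fixed point.

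### 6.4 The limits are nonzero and linearly independent

We claim that for $k\in\xi$ and adapted $\mathcal L\subset E_k$,
$$\mathbb E\Big(\frac{\|\mathcal L\|}{\pi_k}-\sum_{u\in\mathcal L}L(u)W_\xi^{(u)}\Big)^+\le Ca_k. \tag{14}$$

Suppose first that $\mathcal L$ has bounded depth, so that it is finite. Iterating the operation $\to$ along $\xi$ gives adapted sets $\mathcal L_j\subset E_j$ for $j\in\xi$, $j>k$. By Lemma 9, $\|\mathcal L_j\|/\pi_j$ converges a.s. and in $L^1$. Its limit is within $L^1$-distance $Ca_k$ of $\|\mathcal L\|/\pi_k$. Also
$$\|\mathcal L_j\|/\pi_j\le\sum_{u\in\mathcal L}L(u)W_j^{(u)}.$$
Letting $j\to\infty$ along $\xi$ proves (14) in this case. The general case follows by truncating the depth and applying Fatou's lemma.

Take $\mathcal L=E_k$ in (14). No vertex of $E_k$ is an ancestor of another, so $\sum_{u\in E_k}L(u)W_\xi^{(u)}\le W_\xi$. Thus $\mathbb EW_\xi\ge\mathbb EW_k-Ca_k\ge1-Ca_k$ for all $k\in\xi$. Hence $W_\xi$ is nonzero.

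The tree is locally finite. The fixed point identity therefore defines a finite measure $\nu_\xi$ on its infinite paths, giving mass $L(u)W_\xi^{(u)}$ to the paths through $u$. For $j\in\xi$ with $j\ge4$,
$$\nu_\xi(\text{paths missing }M_j)\le\Big|W_\xi-\frac{\|M_j\|}{\pi_j}\Big|+\Big(\frac{\|M_j\|}{\pi_j}-\sum_{u\in M_j}L(u)W_\xi^{(u)}\Big)^+.$$
By (13) and (14), the right side is a.s. summable over $j\in\xi$. So $\nu_\xi$-almost every path passes through $M_j$ for all large $j\in\xi$.

On a path through $M_j$, the running maximum of the ranks takes the value $\lfloor j/2\rfloor$, and its next value is $j$. Hence, for $\nu_\xi$-almost every path, the set of values of this running maximum differs from $\xi$ by a finite set. It follows that $\nu_\xi$ and $\nu_{\xi'}$ are a.s. mutually singular when $\xi\ne\xi'$.

Suppose $\sum_lc_lW_{\xi_l}=0$ a.s. for finitely many distinct branches. The same relation holds in every subtree, so $\sum_lc_l\nu_{\xi_l}=0$ a.s. Mutual singularity gives $c_lW_{\xi_l}=0$ a.s., and hence $c_l=0$, for each $l$. This proves linear independence.

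Finally, if $W_\xi\overset d=cW_{\xi'}$, then (3) gives $W_\xi=cW_{\xi'}$ a.s., so $\xi=\xi'$. ∎
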